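# Exponential-Time Complexity of Geodetic Set on Planar and Tree-like Graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Geodetic Set asks for at most $k$ vertices whose pairwise shortest paths cover a given $n$-vertex graph. It is NP-hard on planar graphs and on graphs of constant path-width, but small separators might still yield algorithms far faster than brute force. We show, on the negative side, that the Exponential Time Hypothesis (ETH) excludes running time $2^{o(n/\log^2 n)}$ even on planar graphs of constant tree-width and constant degree. Without the planarity and degree restrictions, it excludes $2^{o(n/\log n)}$. On the positive side, we solve the problem in time $2^{O(n^{1-\varepsilon})}$ on graphs of any fixed path-width $p$, with $\varepsilon=2^{-O(p\log p)}$. Under the ETH, $\varepsilon$ has to be exponentially small in $p$.

## 1 Introduction

For vertices $u,v$ of a connected graph $G$, the *interval* $I[u,v]$ consists of all vertices on shortest $u$–$v$-paths. For a vertex set $S$ we write $I[S]=\bigcup_{u,v\in S}I[u,v]$, and we call $S$ *geodetic* if $I[S]=V(G)$.

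> **Geodetic Set**
> **Input:** A connected graph $G$ on $n$ vertices and an integer $k$.
> **Question:** Is there a geodetic set with at most $k$ vertices?

The problem is polynomial-time solvable on outerplanar graphs [14], but NP-hard on planar graphs [6] and on subcubic partial grids [7]. Kellerhals and Koana [10] asked how much it helps if the graph is tree-like. They proved W[1]-hardness for path-width, feedback vertex number, and solution size combined, and fixed-parameter tractability for feedback edge number and for tree-depth. Tale [15] then proved NP-hardness for path-width 17 and feedback vertex number 13. Tree-width does give fixed-parameter tractability on chordal graphs [5] and in combination with the diameter, where the dependence is double-exponential [9]. The related Metric Dimension problem is also NP-hard for constant width [11, 2].

These results do not say how much small separators are worth. Most NP-hard problems on planar graphs can be solved in time $2^{O(\sqrt n)}$ or $2^{O(\sqrt n\log n)}$ [12]. This is known as the *square-root phenomenon*. Exceptions include Subgraph Isomorphism [4] and, with the number of terminals as the parameter, Steiner Tree [13]. To our knowledge, time $2^{O(\sqrt n)}$ has not been excluded for Geodetic Set on planar graphs or on graphs of constant tree-width. Nor was a $2^{o(n)}$-time algorithm known for constant path-width.

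**Our Contributions.** We first show that the square-root phenomenon fails for Geodetic Set. Under the ETH, planarity, constant tree-width, and constant degree together save at most a factor of $O(\log^2 n)$ in the exponent of the trivial $2^n n^{O(1)}$-time algorithm (Section 4). For constant tree-width alone, the saving is at most a factor of $O(\log n)$ (Section 5).

Second, we show that path-width behaves differently: every fixed path-width saves a polynomial factor in the exponent (Section 6). The reduction of Section 5 shows that the degree of this polynomial must decay exponentially with the path-width. Table 1 summarizes the results.

| Graph class | Algorithm | Excluded under the ETH |
|---|---|---|
| planar, constant tree-width, maximum degree 6 | $2^{O(n)}$ (trivial) | $2^{o(n/\log^2 n)}$ (Theorem 8) |
| constant tree-width | $2^{O(n)}$ (trivial) | $2^{o(n/\log n)}$ (Theorem 12) |
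| path-width $p$ | $2^{O(n^{1-\varepsilon})}$, $\varepsilon=2^{-O(p\log p)}$ (Theorem 15) | $2^{O(n^{1-\varepsilon})}$ for some $\varepsilon=2^{-\Omega(p)}$ (Theorem 12) |

*Table 1: Overview of the results.*

Our reductions use three known ideas. Encoding numbers by path lengths, and hiding a vertex beside an exposed twin, are taken from Kellerhals and Koana [10]. Testing two numbers for equality by three routes that tie appears in Tale's reduction [15]. Beneš networks have been used for ETH lower bounds before, for example by Curticapean et al. [8]. In [10, 15], each number is stored on its own long paths, which blows up the instance polynomially. Our main new tools are networks in which $N$ numbers share their paths, at total length $O(N\log N)$ in the plane and $O(N)$ otherwise.

## 2 Preliminaries

We write $d(u,v)$ for the distance between $u$ and $v$. An *edge of length $\ell$* stands for a path with $\ell$ edges and new inner vertices. Logarithms are binary. Tree-width and path-width are defined as usual; see [10].

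By the sparsification lemma [17], the ETH implies that 3-SAT with $N$ variables and clauses has no $2^{o(N)}$-time algorithm. We may assume that every clause has two or three literals and that every variable occurs twice positively and once negatively. To achieve this, remove unit clauses and pure literals, give each occurrence its own copy of the variable, tie the copies together by a cycle of implications, and negate copies where necessary [16]. We may also assume that the variable–clause incidence graph is connected. We call such formulas *normal*.

We use the following theorem of Beneš [1]. For every permutation $\pi$ of $\{0,1\}^b$, one can compute in time $2^{O(b)}$ permutations $\mathrm{id}=\pi_0,\pi_1,\dots,\pi_{2b-1}=\pi$ such that, for each $j$, the strings $\pi_{j-1}(a)$ and $\pi_j(a)$ can differ only in one bit position, which does not depend on $a$.

**Lemma 1.** *Let $N\ge4$ be a power of four and let $M=R^2=4N$. Consider a set of tokens, each with a start and an end in $\{0,\dots,N-1\}$. Suppose that at most three tokens share a start and at most three share an end. In polynomial time one can compute $\tau=O(\log N)$ and, for each token, addresses $\alpha_0,\dots,\alpha_\tau\in\{0,\dots,M-1\}$ leading from its start to its end, such that*

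1. *for $0<j<\tau$, different tokens have different addresses $\alpha_j$, and*
2. *for each $j$, the step $\alpha_j-\alpha_{j-1}$ takes at most three values, also if every address $aR+b$ is read as the vector $(a,b)\in\{0,\dots,R-1\}^2$.*

*Proof.* Give tokens with a common start distinct first steps from $\{0,N,2N\}$, in any order we like. Give tokens with a common end distinct last steps from $\{0,-N,-2N\}$. Extend the resulting injection $\alpha_1\mapsto\alpha_{\tau-1}$ to a permutation and apply Beneš's theorem. Each intermediate step keeps, sets, or clears one fixed bit. The statement about vectors follows because $R$ is a power of two that divides $N$. ∎

## 3 A Framework for the Reductions

Both reductions construct an intermediate object, which we call a frame.

A *probe* in a connected graph $H$ is an ordered pair $(m,e)$ of adjacent vertices. We call $m$ its *source*, and the neighbors of $m$ other than $e$ its *guards*. Its *shadow* is the set of vertices $v$ with $d(g,v)>d(m,v)$ for every guard $g$. Thus the shadow contains $m$ and no guard.

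**Observation 2.** *Let $(m,e)$ be a probe.*

1. *If $v\ne m$ is in the shadow, then every shortest $m$–$v$-path lies in the shadow and starts with the edge $me$.*
2. *If every $m$–$v$-path that does not start with $me$ has length at least $d(m,v)+2$, then $v$ is in the shadow.*

*Proof.* If $z\in I[m,v]$ and $d(g,z)\le d(m,z)$ for a guard $g$, then $d(g,v)\le d(m,v)$. This proves (1). For (2), a shortest $g$–$v$-path either contains $m$ or can be prefixed with the edge $mg$. In both cases its length exceeds $d(m,v)$. ∎

A *frame* consists of a connected graph $H$, a nonempty set of *terminals*, a set of probes, and a set of *switches*. A switch is a pair of vertices at distance at least two. We require the following.

- **(F1)** Every guard is a terminal. No shadow contains a terminal or the source of another probe.
- **(F2)** The two vertices of each switch lie on a common shortest path between two terminals.
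- **(F3)** Every vertex lies in $I[T]$, where $T$ is the set of all terminals and sources.

A frame is *solvable* if one can *activate* one vertex of each switch so that every shadow contains an active vertex. A vertex may belong to several switches.

**Construction.** We turn a frame into an instance $(G,k)$ as follows.

- For each probe $(m,e)$, add a vertex $t$ adjacent to all its guards. Add a *hidden* vertex $h$ and an *exposed* vertex $h^*$, each adjacent to $t$ and $m$.
- For each switch $\{y,y'\}$ with $\gamma=d(y,y')$, add a neighbor $w$ of $y$ and a neighbor $w'$ of $y'$. Join $w$ and $w'$ by two new paths of length $\gamma$. The new vertices form the *gadget* of the switch.
- Attach a leaf to every terminal, every $t$, and every $h^*$.

Let $k$ be the number of these leaves plus the number of switches.

**Lemma 3.** *The graph $G$ has a geodetic set of size at most $k$ if and only if the frame is solvable.*

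*Proof.* A path through $t$, $h$, or $h^*$ between vertices of $H$ can be rerouted through $m$ without getting longer. A path through a gadget needs $\gamma+2$ steps from $y$ to $y'$. Hence distances in $H$ are unchanged, and no shortest path with both ends outside a gadget visits that gadget.

For every vertex $v$ outside the gadget we have $d(v,w)=d(v,y)+1$, and likewise for $w'$. For $v\in V(H)$, the distance $d(t,v)$ is the minimum of $2+d(m,v)$ and the values $1+d(g,v)$ over the guards $g$. So $h\in I[t,v]$ holds exactly if $v$ is in the shadow. Consequently, $h\in I[t,w]$ holds exactly if $y$ is in the shadow.

Suppose that the frame is solvable. Let $S$ contain all attached leaves and, from each gadget, the vertex $w$ or $w'$ next to the vertex activated for that switch. Then $S$ covers all $t$ and $h^*$, and it covers every hidden vertex by the last paragraph. Shortest paths from $h^*$ to vertices outside $\{t,h,h^*\}$ can be routed through $m$, so $S$ covers $H$ by (F3). Finally, let $w\in S$. By (F2) there is a terminal $u$ with $y'\in I[y,u]$. Both paths of the gadget lie on shortest $w$–$u$-paths, so the gadget is covered.

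Conversely, let $S$ be geodetic with $|S|\le k$. It contains all attached leaves and meets every gadget. So it has exactly one vertex in each gadget and no further vertices.

This vertex cannot be an inner vertex $z$ of one of the two paths. Otherwise, to cover the other path, some shortest path from $z$ would have to traverse it completely, say from $w$ to $w'$. This is impossible because $d(z,w')<\gamma$. So $S$ contains $w$ or $w'$, and we activate $y$ or $y'$ accordingly.

Now consider a probe. Since $h$ is covered, $h\in I[t,u]$ for some $u\in S$. If $u$ were a leaf, then it would not be one of the two leaves of this probe. So a shortest $m$–$u$-path would visit a terminal or another source, and that vertex would be in the shadow, contradicting (F1). Hence $u$ belongs to a gadget, and the shadow contains an active vertex. ∎

## 4 Hardness for Planar Graphs of Constant Tree-width

Let $\varphi$ be a normal formula. Choose a power of four $N$, linear in the size of $\varphi$, so that the variables and clauses together get distinct numbers below $N$. Number the literal occurrences by distinct numbers below $N$ as well.

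For every occurrence we create two tokens. One starts at its variable, one starts at its clause, and both end at the number of the occurrence. We route the tokens by Lemma 1.

Section 4.1 builds a planar network in which every step of a token is realized by three tied shortest paths. Section 4.2 turns this network into a frame.

### 4.1 The network

**Antennas.** An *antenna* connects $M$ *nodes* $0,\dots,M-1$ on a horizontal line to nine *ports* above them. A *block of level $j$* is a set $\{i2^j,\dots,(i+1)2^j-1\}$ of nodes. Each block has nine ports. For a block of level zero, all nine are the node itself.

For a block $B$ of level $j\ge1$, let $\lambda_j=100\cdot2^j$ and add the following.

- Add vertices $(a,b)$ for $1\le b\le a\le9$. The *height* of $(a,b)$ is $9-a+b$, and port $s$ of $B$ is $(s,s)$.
- Join $(a,b)$ to $(a,b+1)$ and to $(a-1,b)$, where these exist, by edges of length $\lambda_j$.
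- Join port $s$ of the left half of $B$ to $(s,1)$ by an edge of length $(10-s)\lambda_j+s2^{j-1}$.
- Join port $s$ of the right half of $B$ to $(9,s)$ by an edge of length $s\lambda_j-s2^{j-1}$.

The edges in the last two items are *entry edges*. Within level $j$, we regard the ports of the halves as having height zero. Every edge of level $j$ then has length at least $99\cdot2^j$ per unit of height.

The triangular grid has $(1,1),\dots,(9,1),\dots,(9,9)$ along its lower boundary and the ports along its upper boundary. So the antenna is planar, with the ports in order from left to right. Each level has total length $O(M)$.

The *straight path* from a node $i\in B$ to port $s$ of $B$ first follows the straight path to port $s$ of the half containing $i$, and then that port's entry edge. It continues along $(s,1),\dots,(s,s)$ if $i$ is in the left half, and along $(9,s),\dots,(s,s)$ otherwise. Straight paths from $i$ to different ports meet only in $i$. Let $\mu_B$ be the average of $B$ and let $L_j=9(\lambda_1+\dots+\lambda_j)$. By induction, the straight path has length
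$$D_s(i,B)=L_j+2s(\mu_B-i).$$

**Lemma 4.** *In the antenna built on $B$, the straight path is the unique shortest path from $i$ to port $s$ of $B$.*

*Proof.* We use induction on the level $j$. Let $i$ lie in the left half $B'$; the other case is symmetric. A path from $i$ to port $s$ first leaves the antenna of $B'$ at some port $s'$. Up to there, its length is at least $D_{s'}(i,B')$, with equality only if it is straight.

Suppose that the rest of the path only ascends. It starts with $(s',1)$, and the first coordinate never increases. So $s\le s'$, with equality only if the rest is straight. The total length is at least $D_{s'}(i,B)$. Since $i<\mu_B$, this exceeds $D_s(i,B)$ unless $s'=s$.

Otherwise the rest descends along an edge of level $j$. It then covers at least eleven units of height, and so has length at least $1089\cdot2^j$. This is too long, because
$$D_s(i,B)-D_{s'}(i,B')\le9\lambda_j+18\cdot2^{j-1}+18\cdot2^{j-2}<914\cdot2^j.\qquad∎$$

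**Layers.** The network has layers $0,\dots,\tau$ of $M$ nodes each, drawn on horizontal lines from bottom to top. *Gap* $j$ lies between layers $j-1$ and $j$. It contains an antenna on top of layer $j-1$ and its mirror image below layer $j$. For $s=1,\dots,9$, the two top-level ports $s$ are joined by an edge of length $\ell_s$, called *rail* $s$.

Let $L=L_{\log M}$. Node $u$ of layer $j-1$ and node $v$ of layer $j$ are joined by a straight path via rail $s$, which has length
$$2L+\ell_s+2sx,\qquad\text{where }x=M-1-u-v.$$
The *address* of node $u$ is $u$ in even layers and $M-1-u$ in odd layers. Then $x$ is the difference of the two addresses, up to a sign that depends only on $j$. So the steps of the tokens in gap $j$ correspond to three values $x_1>x_2>x_3$ in $[-M,M]$, where we add dummy values if necessary.

Set $\ell_1=100M$ and $\ell_{s+1}=\ell_s-2\beta_s$, where
$$(\beta_1,\dots,\beta_8)=\Bigl(x_1,\;x_1,\;\tfrac{x_1+x_2}2,\;x_2,\;x_2,\;\tfrac{x_2+x_3}2,\;x_3,\;x_3\Bigr).$$
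Every rail has length at least $84M$. Switching from rail $s$ to rail $s+1$ changes the length of a straight path by $2(x-\beta_s)$. Hence, for $x=x_P$, the minimum
$$F(x)=\min_s\,(2L+\ell_s+2sx)$$
is attained exactly by the rails $3P-2$, $3P-1$, and $3P$. We call these three rails *page* $P$.

**Lemma 5.** *If $M-1-u-v=x_P$, then the shortest paths between node $u$ of layer $j-1$ and node $v$ of layer $j$ are exactly the three straight paths via page $P$.*

*Proof.* Distinct nodes $i,i'$ of one layer are at distance more than $18|i-i'|$. Indeed, if their smallest common block has level $j'$, then every path between them uses an entry edge of level $j'$.

Any $u$–$v$-path has a subpath inside gap $j$ that runs from a node $u'$ of layer $j-1$ to a node $v'$ of layer $j$. Let $x'=M-1-u'-v'$. If the subpath uses one rail, then its length is at least $F(x')$ by Lemma 4, with equality only if it is straight. Otherwise it uses at least three rails, and its length is at least
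$$2(L-9M)+3\cdot84M>2L+102M\ge F(x').$$
Finally, $F(x_P)-F(x')\le18|u-u'|+18|v-v'|$. So the whole path is longer than $F(x_P)$ unless $u'=u$ and $v'=v$. ∎

### 4.2 The frame

**Construction.** Multiply all lengths in the network by four. For each token and each gap $j$, keep the three straight paths between its addresses $\alpha_{j-1}$ and $\alpha_j$ given by Lemma 5. We call them a *link*. Delete everything that belongs to no link.

Replace every remaining node by a small graph, called a *cell*. The link edges at the node, called *legs*, are attached to the cell in their left-to-right order. The lower end of a link is always attached to a path $y^-,y,y^+$. Here $y$ is the *target* of the link, and $y^-$ and $y^+$ are terminals. There are four kinds of cells; see Figure 1.

```
 transit cell                         turn cell
   |    |    |                             00
   y- - y -- y+ -- m -- m+                /  \
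   |               |    |               01    10
                                       /  \  /  \
                                     02    11    20
                                     | \  /  \  / |
                                     |  12    21  |
                                     |  | \  / |  |
                                     |  |  22  |  |
 variable cell                       |  |  ||  |  |
   |    |    |                     |    |    |     |    |    |
  y1- - y1 - y1+ - m1 - c - m2 - y2- - y2 - y2+ - y3- - y3 - y3+
                     \     /
                        z
```
*Figure 1: Three of the four cells. Vertical bars are legs.*

- A *transit cell* replaces a node in layers $1,\dots,\tau-1$. It is the path $y^-,y,y^+,m,m^+$, where $m^+$ is a further terminal. The three downward legs are attached to $y^-$, $m$, and $m^+$, and the last two of them are lengthened by two. There is a probe $(m,e)$, where $e$ is the neighbor of $m$ on its leg. The switch is $\{y,m\}$.

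- A *turn cell* replaces a node in layer $\tau$, where two tokens end. It is the $3\times3$ grid on the vertices $ab$ with $a,b\in\{0,1,2\}$, and its corners are terminals. The left link is attached to $02,12,22$ and has the probe $(10,11)$. The right link is attached to $22,21,20$ and has the probe $(01,11)$. The switch is $\{01,10\}$.

- A *clause cell* replaces the node of a clause in layer $0$. It is the concatenation of two or three paths $y_i^-,y_i,y_i^+$, one for each token. The switches are $\{y_1,y_2\}$ and, if $y_3$ exists, $\{y_2,y_3\}$.

- A *variable cell* replaces the node of a variable in layer $0$ and is shown in Figure 1. The vertex $c$ is a further terminal. There are probes $(m_1,z)$ and $(m_2,z)$, and switches $\{y_1,m_1\}$, $\{m_2,y_2\}$, and $\{z,y_3\}$. We choose the first steps in Lemma 1 so that $y_3$ belongs to the negative occurrence.

Tokens that share a cell use different pages by Lemma 1, so the legs can be attached as described. Call the resulting graph $H$, and let $G$ be the graph built from it in Section 3.

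**Observation 6.** *The graph $G$ is planar and has $O(N\log^2N)$ vertices, maximum degree six, and constant tree-width.*

*Proof.* The graph $H$ is planar. In transit, clause, and variable cells, draw the vertices $t,h,h^*$ above the horizontal path and the switch gadgets below it. The gadget of $\{z,y_3\}$ passes below that of $\{m_2,y_2\}$. In a turn cell, draw $t,h,h^*$ outside the two upper sides and the gadget inside the top face. This creates no crossing. Sources have degree six in $G$, and all other vertices have degree at most five. There are $O(\log N)$ gaps, each of total length $O(N\log N)$.

For the tree-width, take the binary tree of blocks of each layer. The bag of a block contains its grids in both antennas at that layer, together with the ports of its halves. Connect the root bags of consecutive layers through a bag holding the ends of the nine rails. All bags have constant size. This remains true when we insert the cells with their gadgets and subdivide the edges. ∎

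**Correctness.** Consider a link with probe $(m,e)$ and target $y$. It gives three internally disjoint paths $\Gamma^-,\Gamma,\Gamma^+$ from $m$ to $y^-,y,y^+$. In a transit cell they reach their legs along $(m,y^+,y,y^-)$, $(m)$, and $(m,m^+)$, where these names refer to the vertices of the cell of $m$. For the source $10$ of a turn cell they use $(10,00,01,02)$, $(10,11,12)$, and $(10,20,21,22)$. The source $01$ is symmetric.

In every case, the paths have lengths $\Delta+1$, $\Delta$, and $\Delta+1$, where $\Delta=4F(x_P)+2$.

**Lemma 7.** *The paths $\Gamma^-,\Gamma,\Gamma^+$ are shortest paths. A vertex of a cell is in the shadow of $(m,e)$ if and only if it lies on $\Gamma$.*

*Proof.* Take a path from $m$ to the cell of $y$ and contract all cells. If the resulting walk is not one of the three straight paths of the link, then by Lemma 5 the path has length at least $4(F(x_P)+1)=\Delta+2$. Otherwise it arrives at $y^-$, $y$, or $y^+$ after at least $\Delta+1$, $\Delta$, or $\Delta+1$ steps, respectively. So the three paths are shortest.

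Moreover, every $m$–$y$-path other than $\Gamma$ has length at least $\Delta+2$. For a turn cell, this uses that every detour in a grid costs at least two. By Observation 2, all of $\Gamma$ is in the shadow. No vertex of $\Gamma^-$ or $\Gamma^+$ other than $m$ is in the shadow, since these shortest paths do not start with $me$.

Let $Z$ be the cycle formed by $\Gamma^-$, the path $y^-,y,y^+$, and $\Gamma^+$. The path $\Gamma$ uses the middle rail, so it runs inside $Z$. A shortest path from $m$ to another shadow vertex starts with $me$ and stays in the shadow. It can therefore meet $Z$ again only in $y$, and then it ends there. So the shadow lies inside $Z$, apart from $m$ and $y$.

The cycle $Z$ is contained in one gap and the two cells of the link. All other cells lie outside it. In the two cells of the link, every vertex lies on $Z$, on $\Gamma$, or outside $Z$. The claim follows. ∎

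**Theorem 8.** *There is a constant $c$ such that, unless the ETH fails, Geodetic Set cannot be solved in time $2^{o(n/\log^2n)}$ on planar graphs of maximum degree six and tree-width at most $c$.*

*Proof.* We first check that $H$ is a frame. Legs are long, so shortest paths between vertices of one cell stay in that cell. In a variable cell, the shadow of $(m_1,z)$ is $\{m_1,z\}$: it contains $z$, and it does not contain $m_2$, which is adjacent to the guard $c$. Likewise, the shadow of $(m_2,z)$ is $\{m_2,z\}$. Together with Lemma 7, this gives (F1).

For (F2), use the path $02,01,00,10,20$ in a turn cell. In every other cell use its horizontal path, going through $z$ in a variable cell.

For (F3), every cell lies in the interval of two of its terminals. Every other vertex lies on some $\Gamma^-$, some $\Gamma^+$, or some $\Gamma$ extended to $y^-$. These are shortest paths from a source to a terminal.

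Next we show that the frame is solvable if and only if $\varphi$ is satisfiable. By Lemma 7, each link requires its source or its target to be active. Consider the two tokens of an occurrence. If a token's target in layer $0$ is inactive, then its source in layer $1$ is active. So its target in layer $1$ is inactive, and so on, until its source in the turn cell is active. This cannot happen for both tokens.

Conversely, suppose that the target in layer $0$ is active for one of the two tokens. Activate all further targets of this token and all sources of the other one. This satisfies all their links. So the links of an occurrence can be satisfied exactly if its target is active in the variable cell or in the clause cell.

In a clause cell, some target is inactive, and any one target can be made the only inactive one. In a variable cell, an active $y_3$ makes $z$ inactive. Then $m_1$ and $m_2$ are active, so $y_1$ and $y_2$ are inactive. Alternatively, we can activate $z$, $y_1$, and $y_2$. Read a variable as false exactly if its $y_3$ is active. Then a solution of the frame gives a satisfying assignment, and every satisfying assignment gives a solution.

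By Lemma 3 and Observation 6, a $2^{o(n/\log^2n)}$-time algorithm would decide $\varphi$ in time $2^{o(N)}$. ∎

## 5 Hardness for Tree-width and Path-width

Without planarity, we can use two-dimensional addresses. A square of side $\rho$ holds $\rho^2$ addresses, but connecting it needs only paths of length $O(\rho)$. This saves a logarithmic factor. It also allows very shallow trees, which keeps the path-width small.

Start with a normal formula. Replace each literal $\neg x$ by a new variable $x'$, and add the clauses $x\vee x'$ and $\neg x\vee\neg x'$. In the resulting formula $\varphi$, every clause is entirely positive or entirely negative, and every literal occurs between one and three times.

Number the variables and the clauses below a power of four $N$ that is linear in the size of $\varphi$. For each occurrence, create one token from its variable to its clause. We route the positive and the negative tokens separately by Lemma 1, and read addresses as vectors in $\{0,\dots,R-1\}^2$.

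**Construction.** We describe the positive side. The negative side is built in the same way and shares only the variable cells.

A *socket* is a vertex with four private neighbors, its *feet*. Each socket is a *source* or a *target* and has a *position* $\pi$. There are three kinds of cells, each with an address.

- Layer $0$ has a cell for each variable. It has one target for each side, and the number of the variable serves as the address and as both positions.
- Layer $j\in\{1,\dots,\tau\}$ has a cell with address $\alpha_j$ for each token. It has a source at position $\alpha_{j-1}$ and a target at position $\alpha_j$.
- Layer $\tau+1$ has a cell for each clause. It has one source, and the number of the clause serves as the address and as the position.

In a cell with two sockets, we join one foot of each by an edge. The two sockets form a switch.

*Gap* $j$ comprises the targets of layer $j-1$ and the sources of layer $j$. A source and a target *match* if they belong to the same gap and have the same position. By Lemma 1, the source of a token cell matches only the preceding target of that token, which in layer $0$ is the target of its variable. The source of a clause matches the last targets of its tokens. Every socket takes part in a match.

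We split each layer into at most three *sheets* by grouping token cells according to their step $\alpha_j-\alpha_{j-1}$. Layers $0$ and $\tau+1$ are single sheets. The cells of a sheet have distinct addresses. For the sockets of one sheet in one gap, the position is the address plus a fixed vector $o$.

Fix powers of two $1=\rho_0<\rho_1<\dots<\rho_\eta=R$. The *squares of level $i$* partition the address space into aligned squares of side $\rho_i$. Let $c(Q)$ be the coordinatewise smallest point of a square $Q$.

For each gap and each $\theta\in\{(0,0),(\pm1,0),(0,\pm1)\}$, we build a tree $K_\theta$ rooted at a new *hub* $a_\theta$. For every sheet with sockets in the gap, let $\sigma=1$ if these are targets and $\sigma=-1$ if they are sources. Add the following to $K_\theta$.

- Add a vertex for each square that contains an address of the sheet. For squares of level zero, this vertex is the socket.
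- Join a square $Q$ of level $i$ to the square $Q'\supset Q$ of level $i+1$ by an edge of length $20\rho_{i+1}+2\sigma\langle\theta,c(Q)-c(Q')\rangle$.
- Join the square of level $\eta$ to $a_\theta$ by an edge of length $20R+2\sigma\langle\theta,o\rangle$. Shorten this edge by two if $\theta=0$ and $\sigma=1$.

The feet of a socket are its neighbors in the four trees $K_\theta$ with $\theta\ne0$. All vertices of these four trees, except for the sockets, are terminals. Every source $m$ forms a probe with its neighbor in $K_0$. Call the resulting graph $H$, and let $G$ be the graph built from it in Section 3.

Let $L=20(R+\rho_1+\dots+\rho_\eta)$. A socket $v$ has depth
$$D_\theta(v)=L+2\sigma\langle\theta,\pi(v)\rangle$$
in $K_\theta$, except that $D_0(v)=L-2$ for targets.

**Observation 9.** *The graph $G$ has constant tree-width and path-width at most $10\eta+O(1)$. Its number of vertices is*
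$$O\Bigl(R^2\log N\cdot\sum_{i<\eta}\rho_{i+1}/\rho_i^2\Bigr).$$

*Proof.* There are $O(\log N)$ sheets, and each has at most $(R/\rho_i)^2$ squares of level $i$. This gives the size bound.

A sheet meets at most two gaps, so each of its squares has at most ten copies. For a tree decomposition, arrange the sheets along a path in the order of the layers, and attach to each sheet its tree of squares. A bag holds the copies of a square, the copies of its parent, and the hubs of the two gaps.

For a path decomposition, go through the sheets in the same order, and through the cells of each sheet in depth-first order. A bag holds the hubs, one cell with its gadgets, and the at most $10\eta$ copies of the squares above that cell. In both cases, subdivisions and leaves add a constant. ∎

**Correctness.** We first show that passing through other cells creates no shortcuts.

**Lemma 10.** *Every socket $v$ of a gap has distance $D_\theta(v)$ from the hub $a_\theta$ of that gap. Every $a_0$–$v$-path other than the one in $K_0$ has length at least $D_0(v)+2$.*

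*Proof.* Let $v'\neq v$ be another socket of the gap. We claim that every path between their cells has length at least $|D_\theta(v)-D_\theta(v')|+3$.

Suppose that the two cells lie in one sheet, and that their smallest common square has side $\rho_{i+1}$. Then the depths differ by at most $2\rho_{i+1}$. The path has to cross from level $i$ to level $i+1$, which takes at least $18\rho_{i+1}-1$ steps. If the cells lie in different sheets, then the depths differ by at most $4R+2$. The path then uses an edge at a hub, of length at least $18R-2$. This proves the claim.

A path from $a_\theta$ to $v$ stays in $K_\theta$ until it first meets a cell. If that is the cell of some $v'\ne v$, then this takes at least $D_\theta(v')-1$ steps, and the claim gives total length at least $D_\theta(v)+2$. Otherwise the path follows $K_\theta$ to a foot of $v$ if $\theta\ne0$, and to $v$ itself if $\theta=0$. ∎

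**Lemma 11.** *The shadow of a source $m$ is contained in $K_0$. The sockets in it are $m$ and the targets matching $m$. For each such target $y$, the $m$–$y$-path in $K_0$, extended to a foot of $y$, is a shortest path.*

*Proof.* Let $y$ match $m$. Every $m$–$y$-path visits a hub of their gap. The path in $K_0$ has length $2L-2$. By Lemma 10, every other path has length at least $2L$. So $y$ is in the shadow by Observation 2, and every foot of $y$ has distance $2L-1$ from $m$. This distance is attained via $y$, and also within the tree $K_\theta$ containing the foot. The latter path starts at a guard, so the feet of $y$ are not in the shadow.

Now take a shortest path from $m$ to any vertex of the shadow. It starts in $K_0$ and can leave $K_0$ only at a socket. Let $v$ be its first socket after $m$, if there is one. Then $v$ is in the shadow. By Observation 2, the $m$–$v$-path in $K_0$ is therefore strictly shorter than the one in $K_\theta$, for all $\theta\ne0$.

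This is impossible if $v$ is a source, because then the lengths in $K_\theta$ and $K_{-\theta}$ average to the length in $K_0$. It is also impossible if $v$ is a target that does not match $m$. In that case the length in $K_\theta$ is $2L+2\langle\theta,\pi(v)-\pi(m)\rangle$, which is at most $2L-2$ for a suitable $\theta$.

So $v$ matches $m$. The path ends at $v$, because all other neighbors of $v$ are feet. ∎

**Theorem 12.** *There is a constant $c$ such that, unless the ETH fails, Geodetic Set cannot be solved*

1. *in time $2^{o(n/\log n)}$ on graphs of tree-width at most $c$, or*
2. *for any fixed $\eta\ge1$, in time $2^{O(n^{1-2^{-\eta}})}$ on graphs of path-width at most $10\eta+c$.*

*Proof.* Lemma 11 gives (F1). It also gives (F3): every vertex of a tree $K_0$ lies on the path between a matching pair, and all remaining vertices are terminals. For (F2), extend the path of length three between the two sockets of a cell by one foot at each end. This is a shortest path, because leaving the cell and returning takes more than five steps.

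Read a variable as true if its target on the positive side is active, and as false otherwise. If the literal of a token is false, then all sources of the token must be active, and so its last target is inactive. If the literal is true, then we can activate all targets of the token. The source of a clause belongs to no switch, so one of the last targets of its tokens must be active. Hence the frame is solvable if and only if $\varphi$ is satisfiable, and Lemma 3 applies.

For (1), choose $\rho_i=2^i$. Observation 9 gives $n=O(N\log N)$.

For (2), let $\rho_1$ be the least power of two that is at least $R^{2^{1-\eta}}$. Let $\rho_{i+1}=\min\{\rho_i^2,R\}$, and stop when $R$ is reached. This takes at most $\eta$ levels. Observation 9 gives $n=O(N^{1+2^{-\eta}}\log N)$, and hence $n^{1-2^{-\eta}}=o(N)$.

In both cases, the stated algorithm would decide $\varphi$ in time $2^{o(N)}$. ∎

## 6 A Subexponential Algorithm for Path-width

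The algorithm cuts the graph into pieces of about $\sqrt n$ vertices. We show that only few solution vertices of a piece matter outside that piece. After guessing these vertices, we solve each piece on its own.

Fix $p\ge1$, and let $\beta=2p+2$ and $\varepsilon=(\beta+1)^{-p}$. In this section, hidden constants depend on $p$.

Compute a path decomposition of width at most $p$ [3] in which each bag introduces one vertex. Mark every $\lceil\sqrt n\rceil$-th bag, and let $X$ be the union of the marked bags. The marked bags cut the decomposition into $O(\sqrt n)$ segments. The vertices outside $X$ that occur in one segment form a *piece* $P$.

Thus $|P|=O(\sqrt n)$. All neighbors of $P$ outside $P$ lie in the union $X_P$ of the at most two marked bags that bound its segment, and $|X_P|\le\beta$.

### 6.1 Bounding antichains

Fix a piece $P$ and a vertex $x\in X_P$. Let $U_x$ be the set of vertices $u\in P$ for which some shortest $x$–$u$-path has all its vertices except $x$ in $P$. These paths contain a tree $F$ on $U_x\cup\{x\}$, rooted at $x$, in which the depth of each vertex is its distance from $x$ in $G$. Define
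$$f_x(u)=\bigl(d(a,u)-d(x,u)\bigr)_{a\in X_P}.$$
We compare these vectors coordinatewise. An *antichain* is a set of vertices whose vectors are pairwise incomparable.

If $u'$ is a descendant of $u$ at distance $\delta$ in $F$, then every entry of $f_x(u)-f_x(u')$ lies between $0$ and $2\delta$. In particular, the vectors along a path from the root are pairwise comparable.

**Lemma 13.** *Let $F'$ be a subtree of $F$ with $\nu$ vertices and path-width at most $q$. Every antichain in $F'$ has size at most $(1+2q3^\beta)\,\nu^{1-(\beta+1)^{-q}}$.*

*Proof.* We use induction on $q$. For $q=0$, the tree is a single vertex.

For $q\ge1$, take a path decomposition of $F'$ of width at most $q$ without empty bags. Take a path from the root of $F'$ to a vertex of the first bag, and another one to a vertex of the last bag. Their union is connected, so it meets every bag. Deleting the two paths therefore leaves subtrees of path-width at most $q-1$. Let $s=\nu^{1/(\beta+1)}$, and call such a subtree *small* if it has at most $s$ vertices.

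Consider a member $z$ of the antichain that lies on one of the two paths or in a small subtree. Let $\hat z$ be its closest ancestor on the two paths, possibly $z$ itself. The vector $f_x(\hat z)-f_x(z)$ has integer entries between $0$ and $2s$. Two members are comparable if they have the same difference vector and their ancestors lie on the same path. So the number of such members is at most
$$2(2s+1)^\beta\le2\cdot3^\beta\,\nu^{1-1/(\beta+1)}.$$

Let $\delta=(\beta+1)^{-(q-1)}$. The remaining subtrees have sizes $\nu_i>s$, so
$$\sum_i\nu_i^{1-\delta}\le\nu s^{-\delta}=\nu^{1-(\beta+1)^{-q}}.$$
Applying the induction hypothesis to them and adding the two bounds proves the lemma. ∎

### 6.2 Guessing the interface

**Lemma 14.** *Every set $S\subseteq V(G)$ has a subset $Z$ of size $O(n^{1-\varepsilon/2})$ such that $I[S]\cap X\subseteq I[Z]$ and, for every piece $P$,*
$$I[S]\cap P\subseteq I[Z\cup(S\cap P)].$$

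*Proof.* Put $S\cap X$ into $Z$. For every piece $P$, add the following vertices.

- For each $x\in X_P$ and each maximal vector in $f_x(S\cap U_x)$, add one vertex of $S\cap U_x$ with that vector.
- For all $x',x\in X_P$, add one pair of vertices of $S\cap P$ that are joined by a shortest path visiting $x'$ and then $x$, if such a pair exists. We allow $x'=x$.

By Lemma 13, each piece contributes $O(n^{(1-\varepsilon)/2})$ vertices. This gives the size bound.

Now let $v$ lie on a shortest path between $w,u\in S$. It suffices to replace each end that lies in a piece not containing $v$ by a vertex of $Z$.

Suppose first that $w$ and $u$ lie in the same piece $P$ and that $v\notin P$. Let $x'$ and $x$ be the first and the last vertex of the path outside $P$. Then $v\in I[x',x]$, so the pair chosen for $x',x$ covers $v$.

Suppose next that $u\in P$ and $v,w\notin P$. Let $x\in X_P$ be the last vertex of the path outside $P$. Then $u\in U_x$ and $v\in I[w,x]$. There is a vertex $z\in Z\cap P$ with $f_x(z)\ge f_x(u)$. Every $w$–$z$-path meets $X_P$, so for some $a\in X_P$ we have
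$$
\begin{aligned}
d(w,z)-d(x,z)&=d(w,a)+d(a,z)-d(x,z)\\
&\ge d(w,a)+d(a,u)-d(x,u)\\
&\ge d(w,u)-d(x,u)=d(w,x).
\end{aligned}
$$
Hence $x\in I[w,z]$, and so $v\in I[w,z]$. We replace $u$ by $z$, which lies in the same piece. If necessary, we then replace $w$ in the same way. ∎

**Theorem 15.** *For every fixed $p\ge1$, Geodetic Set can be solved on graphs of path-width at most $p$ in time $2^{O(n^{1-\varepsilon/3})}$, where $\varepsilon=(2p+3)^{-p}$.*

*Proof.* Enumerate all sets $Z$ that obey the size bound of Lemma 14 and satisfy $X\subseteq I[Z]$. For each piece $P$, find by brute force a smallest set $Y_P\subseteq P$ with $P\subseteq I[Z\cup Y_P]$. Return the smallest of the sets $Z\cup\bigcup_PY_P$.

Every such set is geodetic. Let $S$ be a minimum geodetic set, and let $Z$ be given by Lemma 14. Then $(S\cap P)\setminus Z$ is a candidate for $Y_P$, so the returned set has at most $|S|$ vertices.

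There are $2^{O(n^{1-\varepsilon/2}\log n)}$ choices for $Z$, and each takes time $2^{O(\sqrt n)}$. ∎

Theorems 12 and 15 together give the following.

**Corollary 16.** *Let $\varepsilon_p$ be the supremum of all $\varepsilon\le1$ such that Geodetic Set can be solved in time $2^{O(n^{1-\varepsilon})}$ on graphs of path-width at most $p$. Assuming the ETH,*
$$2^{-O(p\log p)}\le\varepsilon_p\le2^{-\Omega(p)}\qquad\text{as }p\to\infty.$$

## 7 Conclusion

Under the ETH, planarity and constant tree-width improve the exponent of brute force for Geodetic Set by at most a polylogarithmic factor, whereas constant path-width improves it polynomially.

Some gaps remain. We do not know whether planar graphs, or graphs of constant tree-width, admit a $2^{o(n)}$-time algorithm. We also do not know whether the second logarithm in Theorem 8 is necessary. Is $\varepsilon_p=2^{-\Theta(p)}$ the correct bound in Corollary 16? Finally, we made no attempt to optimize the constants. It would be interesting to find the smallest tree-width at which nearly exponential time is required.
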